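# Resonant diffusion of an electrophoretic colloid in the microion wind

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time motion of a colloid drifting through a fluctuating electrolyte in a uniform electric field. The ion dynamics is linearized, with any number of species, and the motion of the colloid in the resulting flow is treated without closure. The colloid diffuses normally if and only if its electrophoretic mobility differs from every eigenmobility of the electrolyte. Part of its diffusivity comes from a displacement shared by all colloids of the same mobility. We obtain this part exactly at every field strength, and it diverges as the inverse detuning at each eigenmobility. At weak field, the known quadratic excess noise is followed by a nonanalytic term in $|E|^3$.

---

An electric field turns the charge fluctuations of an electrolyte into a random flow. Saha and Ramaswamy [1] showed that this microion wind gives a colloid an excess noise of variance proportional to $E^2$, about eight times stronger along the field than across it. They computed the charge fluctuations at zero field, where they are screened. The field, however, couples charge to the slowly relaxing salt density and produces long-range correlations [2,3]. Golestanian [4] studied the resulting flow with a self-consistent closure. For a tracer without drift in three dimensions, he found a mean square displacement growing as $t^{3/2}$ and then as $t^{4/3}$, with no diffusive regime.

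This leaves open whether a colloid in electrophoresis has a finite diffusivity at all. Fannjiang and Komorowski [5] studied drifting tracers in isotropic Gaussian flows of vanishing amplitude. The microion wind has a $k^{-2}$ spectrum, exactly the borderline at which their Taylor–Kubo integral diverges. We settle the question at finite amplitude. The anisotropy of the wind makes the diffusivity finite, while arbitrarily long wavelengths still contribute a finite and exactly calculable amount.

The results are as follows. Consider $N\ge2$ ionic species with charges $e_a$, mean densities $n_a$, diffusivities $D_a$ and distinct mobilities $\mu_a=e_aD_a/k_BT$. The solvent is unbounded, with permittivity $\epsilon$ and viscosity $\eta$. Put $\gamma_a=e_an_a\mu_a/\epsilon>0$, and define $c_\alpha$ and $E_\alpha$ by

$$\sum_a\frac{\gamma_a}{\mu_a-c_\alpha}=0,\qquad E_\alpha^2=\sum_a\frac{\gamma_aD_a}{(\mu_a-c_\alpha)^2}.\tag{1}$$

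The $N-1$ roots $c_\alpha$ interlace the $\mu_a$. They are the eigenmobilities of capillary electrophoresis, where their resonances with analyte zones are well known [6]: composition waves travel at speeds $c_\alpha E$. By electroneutrality one root is zero. For that root $\epsilon E_\alpha^2=nk_BT$, where $n=\sum_an_a$.

The colloid has electrophoretic mobility $\mu$ and thermal diffusivity $D_0>0$. It starts at the origin in a field $E\hat{\mathbf z}\ne0$, and $\mathbf X(t)=\mathbf R(t)-\mu Et\hat{\mathbf z}$ is its displacement about the mean drift. There are two cases.

(I) If $\mu\neq c_\alpha$ for all $\alpha$, then $\mathbf X(t)/\sqrt t$ converges in law, with its second moments, to a centred Gaussian of covariance $2\mathsf D$. The tensor $\mathsf D=\mathsf D^{\rm loc}+\mathsf D^{\rm w}$ is finite, $\mathsf D^{\rm loc}\ge D_0$, and at every field strength

$$\boxed{D^{\rm w}_{\parallel,\perp}=\frac{\epsilon k_BT|E|^3}{4\pi\eta^2}\sum_\alpha\frac1{|\mu-c_\alpha|}\int_0^1\frac{x\,P_{\parallel,\perp}(x)\,dx}{E_\alpha^2+E^2x^2}}\tag{2}$$

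with $P_\parallel=(1-x^2)^2$ and $P_\perp=x^2(1-x^2)/2$. This part depends on neither $D_0$ nor the colloid size. It can be observed separately: two such colloids with independent Brownian forces, released at any fixed separation, have displacement cross-covariance $2\mathsf D^{\rm w}t+o(t)$.

As $E\to0$ at fixed $\mu$,

$$D_\parallel=D_0+8AE^2+4B|E|^3+o(|E|^3),\qquad D_\perp=D_0+AE^2+B|E|^3+o(|E|^3).\tag{3}$$

The coefficients are given in (22). For any binary electrolyte,

$$B=\frac{\epsilon^2(2-\theta^2)}{96\pi\eta^2n|\mu|},\qquad \theta=\frac{\mu(D_1-D_2)}{(\mu_1-\mu_2)(D_s+D_0)},\tag{4}$$

where $D_s=(\mu_1D_2-\mu_2D_1)/(\mu_1-\mu_2)$ is the salt diffusivity. The quadratic term in (3) is the noise of Ref. [1].

(II) If $\mu=c_\alpha$ for some $\alpha$, every component is superdiffusive. For some constant $C$ and all small $\lambda$,

$$C^{-1}\lambda^{-9/4}\le\int_0^\infty e^{-\lambda t}\langle X_i(t)^2\rangle\,dt\le C\lambda^{-5/2}.\tag{5}$$

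The tracer of Ref. [4] sits at the resonance $\mu=0$. The bounds (5) show that the condition in (I) is necessary. They allow the predicted exponent $4/3$ but do not determine it.

The derivation starts from the unbounded system of Ref. [1], with two effects restored. The field acts on the ionic fluctuations, and the colloid samples the flow along its actual path. As in [1], ion advection is neglected and the equations are linearized in the fluctuations:

$$\partial_t\delta n_a=D_a\nabla^2\delta n_a-\mu_aE\,\partial_z\delta n_a-\frac{\mu_an_a}{\epsilon}\rho+\sqrt{2D_an_a}\,\nabla\cdot\boldsymbol\xi_a .\tag{6}$$

Here $\rho=\sum_ae_a\delta n_a$, the $\boldsymbol\xi_a$ are independent unit white noises, and we take the stationary solution. The force density $\rho E\hat{\mathbf z}$ drives an incompressible Stokes flow $\mathbf v$, which carries the colloid:

$$\mathbf v_{\mathbf k}=\frac{E\rho_{\mathbf k}}{\eta k^2}\,\mathbf p,\qquad d\mathbf R=[\mu E\hat{\mathbf z}+\mathbf v(\mathbf R,t)]\,dt+\sqrt{2D_0}\,d\mathbf B .\tag{7}$$

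In (7), $\mathbf p=\hat{\mathbf z}-x\hat{\mathbf k}$ with $x=k_z/k$, and $\mathbf B$ is an independent Brownian motion. The functions $P_{\parallel,\perp}$ are the azimuthal averages of $p_i^2$. The colloid size enters through a cutoff $k\le\Lambda$, again as in [1]. All our results refer to this model.

In estimates we use dimensionless variables with $\Lambda=1$. In case I the constants $C$ are uniform for bounded $E$.

We first need the spectrum of the flow. For modes $e^{i(\mathbf k\cdot\mathbf r-\omega t)}$ put $s=Ek_z$ and $z_a=D_ak^2+i(\mu_as-\omega)$. Solving (6) gives the charge spectrum

$$S(\mathbf k,\omega)=2\epsilon k_BT\,k^2\,\frac{\sum_a\gamma_a|z_a|^{-2}}{|1+\chi|^2},\qquad \chi=\sum_a\frac{\gamma_a}{z_a}.\tag{8}$$

Thus $S=2\epsilon k_BTk^2|\psi|^2$, where $\psi_a=b_a/[z_a(1+\chi)]$ and $b_a=\sqrt{\gamma_a}$. Split $\psi$ into parts parallel and orthogonal to $b$. Since $b\cdot\psi=\chi/(1+\chi)$ and ${\rm Re}\,\chi>0$, we have $|\psi_\parallel|\le C/(1+|\omega|)$.

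Let $\Pi$ project on $b^\perp$, and let $Z={\rm diag}(z_a)$. The vector $Z\psi$ is parallel to $b$, so

$$|\Pi Z\psi_\perp|=|\Pi Z\psi_\parallel|\le C(k^2+|s|).$$

On $b^\perp$ the symmetric matrix $\Pi\,{\rm diag}(\mu_a)\Pi$ has eigenvectors $b_a/(\mu_a-c_\alpha)$ and eigenvalues $c_\alpha$. Hence $|\Pi Z\psi_\perp|/|\psi_\perp|$ is at least $\min_\alpha|\omega-c_\alpha s|-k^2\max_aD_a$. Taking the real part of the quadratic form shows that it is also at least $k^2\min_aD_a$. Together these bounds give

$$S\le\frac{Ck^2}{1+\omega^2}+C\sum_\alpha\frac{k^2(s^2+k^4)}{k^4+(\omega-c_\alpha s)^2}.\tag{9}$$

The shape of each peak follows from (8). Put $\omega=c_\alpha s+k^2y$ and let $k\to0$ at fixed $x\ne0$. Then

$$\frac1{z_a}=\frac1{is(\mu_a-c_\alpha)}+\frac{D_a-iy}{E^2x^2(\mu_a-c_\alpha)^2}+O(k).$$

By (1), the first term drops out of $\chi$. With $\Gamma_\alpha=\sum_a\gamma_a/(\mu_a-c_\alpha)^2$,

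$$S\to\frac{2\epsilon k_BT\,\Gamma_\alpha E^2x^2}{(E_\alpha^2+E^2x^2)^2+\Gamma_\alpha^2y^2}.\tag{10}$$

The convergence is uniform for bounded $y$ and for $x$ bounded away from zero.

From now on we work in the frame moving at $\mu E\hat{\mathbf z}$, and write $\delta_\alpha=c_\alpha-\mu$. In this frame $\mathbf v$ has spectral density $p_ip_jm$, where

$$m(\mathbf k,\omega)=\frac{E^2S(\mathbf k,\omega+\mu s)}{(2\pi)^4\eta^2k^4}.$$

In case I, integrating the Lorentzians in (9) gives

$$\text{(a)}\ \int m\,d\omega\le\frac{CE^2}{k^2},\qquad \text{(b)}\ \int\frac{m\,d\omega}{k^4+\omega^2}\le\frac{CE^2}{k^4},\qquad \text{(c)}\ \int m\,d\hat{\mathbf k}\le\frac C{k^3}.\tag{11}$$

Bound (a) also holds in case II. In (b), peak $\alpha$ contributes at most

$$\frac{CE^2}{k^4}\,\frac{E^2x^2+k^2}{\delta_\alpha^2E^2x^2+4k^2},$$

and the last ratio is bounded because $\delta_\alpha\ne0$. This is where the anisotropy acts. The waves that the colloid crosses slowly, those with $x\simeq0$, carry almost no charge. For (c) we used $\int dx\,[k^4+(\omega-\delta_\alpha Ekx)^2]^{-1}\le\pi/(|\delta_\alpha E|k^3)$.

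To pass from the flow to the trajectory we use standard facts about incompressible advection [7,8]. Let $f(\mathbf r,t)$ be a stationary functional of $\mathbf v$. Then $f(\mathbf X(t),t)$ is stationary, with the law of $f(\mathbf 0,0)$. It is ergodic, because $D_0>0$ and the flow is ergodic under spatial translations. The generator is

$$L=L_0+V,\qquad L_0=\partial_t+D_0\nabla^2,\qquad V=\mathbf v\cdot\nabla .$$

Its adjoint $L^*$ has the signs of $\partial_t$ and $V$ reversed. Write

$$I_t[f]=\int_0^tf(\mathbf X(t'),t')\,dt',\qquad \|f\|^2=\langle f^2\rangle,\qquad \|f\|_-^2=\langle f(-D_0\nabla^2)^{-1}f\rangle .$$

Call $h$ regular if it is a square-integrable polynomial functional of $\mathbf v$ with $\|\partial_th\|<\infty$. For regular $h$ and square-integrable $f$,

$$\|I_t[Lh]\|\le\sqrt{2D_0t}\,\|\nabla h\|+2\|h\|,\qquad \|I_t[f]\|\le\sqrt{2t}\,\|f\|_- .\tag{12}$$

The first inequality is Itô's formula. Adding the Itô formulas for the path and its time reverse gives the second for $f=D_0\nabla^2h$, and it extends by density.

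Now let $h$ be linear in $\mathbf v$, with spectral density $m_h$. Then $Vh$ has zero mean and is a superposition of pairs of modes, $(\mathbf k,\omega)$ from $h$ and $(\mathbf q,\omega')$ from $\mathbf v$. Incompressibility gives

$$|\mathbf k\cdot\mathbf p(\mathbf q)|\le\min(k,|\mathbf k+\mathbf q|)\le|\mathbf k+\mathbf q|\min(1,2k/q).$$

By Wick's theorem, the part $r$ of $Vh$ coming from a set $\mathcal A$ of pairs therefore obeys

$$\|r\|_-^2\le C\int_{\mathcal A}m_h(\mathbf k,\omega)\,m(\mathbf q,\omega')\,\min(1,k^2/q^2).\tag{13}$$

The central estimate for case I concerns one shell of wave numbers. Let $f_K$ be the part of $v_i$ with $K/2<k\le K$, for $K=1,\frac12,\frac14,\dots$ We claim that

$$\|I_t[f_K]\|\le C\left(K^{1/14}\sqrt t+K^{-1/2}\right).\tag{14}$$

Let $G=(-L_0)^{-1}$, which multiplies a mode by $(D_0k^2+i\omega)^{-1}$, and put $h=Gf_K$. By (11b), $\|h\|^2\le C/K$ and $\|\nabla h\|^2\le CK$. Set $Q=K^{6/7}$ and $w=K^{9/7}$, and divide $Vh$ into three parts.

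The part $r_1$ has $q>Q$. By (11a) and (13),

$$\|r_1\|_-^2\le CK^{-1}\int_Q^\infty \frac{K^2}{q^2}\,dq= CK^{1/7}.$$

The part $r_2$ has $q\le Q$ and $|\omega+\omega'|\le w$. By (11a) and (11c), the weight of $m$ in this frequency window is at most $C\min(1,w/q)\,dq\le C\sqrt{w/q}\,dq$. Hence

$$\|r_2\|_-^2\le CK^{-1}\sqrt{wK}=CK^{1/7}.$$

The remaining part $r_3$ has $q\le Q$, so $\|r_3\|^2\le CQ\|\nabla h\|^2\le CQK$. Its total frequency exceeds $w$ in modulus and its total wave number is at most $2Q$. Thus $\tilde h=Gr_3$ satisfies

$$\|\tilde h\|^2\le CQK/w^2=CK^{-5/7},\qquad \|\nabla\tilde h\|^2\le CK .$$

To bound $V\tilde h$, split $\mathbf v=\mathbf v'+\mathbf v''$ into modes below and above $4Q$. The first piece gives $\nabla\cdot(\mathbf v'\tilde h)$. Moments of Gaussian polynomials of fixed degree are comparable, so its squared $\|\cdot\|_-$ norm is at most $C\|\mathbf v'\|^2\|\tilde h\|^2\le CQ\|\tilde h\|^2$. The field $\mathbf v''$ is independent of $\tilde h$, and their product has total wave number at least $q/2$. It contributes at most $C\|\nabla\tilde h\|^2\int_{4Q}^\infty q^{-2}dq$. Hence $\|V\tilde h\|_-^2\le CK^{1/7}$.

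Applying (12) to the identity

$$f_K=-L(h+\tilde h)+r_1+r_2+V\tilde h$$

proves (14).

The longest waves need a different treatment. Choose a dyadic $K_t$ with $t^{-5/6}/2<K_t\le t^{-5/6}$. Summed over $K>K_t$, the second term of (14) is $O(t^{5/12})=o(\sqrt t)$. Let $\mathbf v^<$ contain the modes $k\le K_t$, and define

$$\mathbf W(t)=\int_0^t\mathbf v^<(\mathbf 0,t')\,dt'.$$

This Gaussian vector depends on the ions alone. For $k\le K_t$ we have $\min(t^2,4/\omega^2)\le5/(k^4+\omega^2)$. Thus (11a) and (11b) give

$$\int m\,\min(t^2,4/\omega^2)\,d\omega\le C\min(t^2k^{-2},k^{-4}).\tag{15}$$

Integrating over $\mathbf k$ yields $\|\mathbf W(t)\|\le C\sqrt t$. The same bound holds if the time integral stops before $t$.

We next show that $\mathbf W$ accounts for the whole effect of $\mathbf v^<$. Put $\sigma_t=\sup_{t'\le t}\|\mathbf X(t')\|$ and fix $t'\le t$. Each spatial derivative of $\mathbf v^<$ has variance at most $CK_t^3$. Apply Sobolev's inequality and Gaussian moment bounds on $O(t^6)$ unit cubes. This shows that $|\nabla\mathbf v^<(\mathbf r,t')|\le t^{1/8}K_t^{3/2}$ throughout $|\mathbf r|\le t^2$, except with probability smaller than any power of $1/t$. The event $|\mathbf X(t')|>t^2$ is equally rare, since the stationary velocity along the path has all moments. On these exceptional events we use the bounded fourth moments of $\mathbf v^<(\mathbf X(t'),t')$ and $\mathbf v^<(\mathbf 0,t')$. It follows that

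$$\int_0^t\|\mathbf v^<(\mathbf X(t'),t')-\mathbf v^<(\mathbf 0,t')\|\,dt'\le t^{-1/8}\sigma_t+C.\tag{16}$$

Equations (14)–(16) give $\sigma_t\le C\sqrt t+t^{-1/8}\sigma_t$. For large $t$, therefore,

$$\sigma_t\le C\sqrt t,\qquad \|I_t[\mathbf v^<]-\mathbf W(t)\|=o(\sqrt t).\tag{17}$$

This excludes superdiffusion. To obtain a limit, we show that every $f$ with $\|f\|_-<\infty$ admits regular fields $h_n$ with

$$\|f+Lh_n\|_-\to0.\tag{18}$$

The argument combines a diffusive bound with Nash's heat kernel estimate, an idea due to Kozma and Tóth [9]. Their infrared hypothesis $\|v_i\|_-<\infty$ fails here, and (17) takes its place.

Suppose (18) fails. Then a nonzero functional, continuous in $\|\cdot\|_-$, vanishes on $L\nabla\cdot\mathbf F=\nabla\cdot(L_0\mathbf F+\mathbf v\,\nabla\cdot\mathbf F)$ for all regular $\mathbf F$. Any such functional has the form $\nabla\cdot\mathbf F\mapsto\langle\mathbf g\cdot\mathbf F\rangle$, where $\mathbf g$ is a stationary square-integrable gradient field with no spectral weight at $\mathbf k=0$. Its vanishing means that $\partial_t\mathbf g+\nabla(\mathbf v\cdot\mathbf g)=D_0\nabla^2\mathbf g$ weakly. Hence $\mathbf g=\nabla\phi$, and after adjusting $\phi$ by a function of time,

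$$\partial_t\phi+\mathbf v\cdot\nabla\phi=D_0\nabla^2\phi .$$

The solution is classical because $\mathbf v$ is continuous and spatially smooth. The absence of weight at $\mathbf k=0$ gives $\|\phi(\mathbf r,t)-\phi(\mathbf r',t)\|=o(|\mathbf r-\mathbf r'|)$ at large separation.

Run two paths backward in time from the origin, in the same flow and with independent Brownian forces. Let $\Delta_t$ be the difference of $\phi$ at their endpoints. By Itô's formula, $\Delta_t$ is a martingale with $\|\Delta_t\|^2=4D_0t\|\mathbf g\|^2$. The family $\Delta_t^2/t$ is uniformly integrable, as one sees by splitting $\mathbf g$ into a bounded part and a part of small norm.

The reversed flow also obeys (11). By (17), both endpoints lie within $\ell\sqrt t$ of the origin except with probability $C/\ell^2$. Given the flow, they are independent. Their densities are at most $Ct^{-3/2}$, by Nash's bound, which holds for any divergence-free drift [10]. Thus, for $\varepsilon>0$,

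$${\rm Prob}\big(|\Delta_t|>\varepsilon\sqrt t\big)\le\frac C{\ell^2}+\frac{C}{\varepsilon^2t^4}\iint_{r,r'\le\ell\sqrt t}\|\phi(\mathbf r,-t)-\phi(\mathbf r',-t)\|^2\,d^3r\,d^3r' .$$

The last term tends to zero at fixed $\ell$. So $\Delta_t/\sqrt t\to0$ in probability, and hence in mean square. This forces $\mathbf g=0$, a contradiction, and proves (18).

The identity $D_0\|\nabla h\|^2=-\langle hLh\rangle$ implies $\sqrt{D_0}\|\nabla h\|\le\|Lh\|_-$. The gradients $\nabla h_n$ therefore converge to a zero-mean field $\mathbf g_f$, linear in $f$. Itô's formula and (12) give, in mean square,

$$I_t[f]=\sqrt{2D_0}\int_0^t\mathbf g_f\cdot d\mathbf B+o(\sqrt t).$$

By (14), $\|\mathbf g_{f_K}\|\le CK^{1/14}$, so $\mathbf g_i=\sum_K\mathbf g_{f_K}$ converges. Use this representation for $K>K_*$, use (14) for $K_t<K\le K_*$, and use (17) for the rest. Letting $t\to\infty$ and then $K_*\to0$ yields

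$$\mathbf X(t)=\mathbf M(t)+\mathbf W(t)+o(\sqrt t),\qquad M_i=\sqrt{2D_0}\int_0^t(\hat{\mathbf e}_i+\mathbf g_i)\cdot d\mathbf B .\tag{19}$$

Given the entire flow, $\mathbf M$ is a continuous martingale of mean zero. By ergodicity its quadratic variation per unit time tends to $2\mathsf D^{\rm loc}$, where

$$D^{\rm loc}_{ij}=D_0\left(\delta_{ij}+\langle\mathbf g_i\cdot\mathbf g_j\rangle\right).$$

The martingale central limit theorem, applied conditionally on the flow, makes $\mathbf M/\sqrt t$ asymptotically Gaussian and independent of $\mathbf W/\sqrt t$.

It remains to evaluate the covariance of $\mathbf W$, which is diagonal by symmetry. With $\mathbf k'=t\mathbf k$ and ${\rm sinc}\,u=(\sin u)/u$,

$$\frac{\langle W_i^2\rangle}{2t}=\frac{E^2}{2\eta^2}\int_{k'\le tK_t}\frac{d^3k'}{(2\pi)^3}\frac{p_i^2}{k'^2}\,\Psi_t,\qquad \Psi_t=\int\frac{d\omega}{2\pi}\,\frac{S(\mathbf k,\omega+\mu s)}{k^2}\,{\rm sinc}^2\frac{\omega t}2 .$$

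Fix $\mathbf k'$ with $x\ne0$. By (9), frequencies outside the windows $|\omega-\delta_\alpha s|\le\ell k^2$ contribute $O(1/t)+O(1/\ell)$ to $\Psi_t$. Inside the windows we use (10). Letting $t\to\infty$ and then $\ell\to\infty$,

$$\Psi_t\to\epsilon k_BT\sum_\alpha\frac{E^2x^2}{E_\alpha^2+E^2x^2}\,{\rm sinc}^2\frac{\delta_\alpha Exk'}2 .$$

Equation (15) justifies dominated convergence in $\mathbf k'$. The integral $\int_0^\infty{\rm sinc}^2(uk'/2)\,dk'=\pi/|u|$ then gives (2).

A second colloid released at $\mathbf r$ has the same $\mathbf W$, up to an error $O(|\mathbf r|\,tK_t^{3/2})$ that tends to zero. Its martingale is uncorrelated with that of the first. The cross-covariance is therefore $2\mathsf D^{\rm w}t+o(t)$, as stated.

For weak fields we also need $\mathsf D^{\rm loc}$. Let $f$ be the part of $v_i$ with $k>K$, and put $h=Gf$ and $h^*=G^*f$. Then $f=-Lh+Vh=-L^*h^*-Vh^*$. Choose $h_n$ as in (18) for the source $Vh$, so that $h+h_n$ serves for $f$. We obtain

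$$D_0\|\mathbf g_f\|^2=\lim_n\langle f(h+h_n)\rangle=\langle fGf\rangle+\langle h^*Vh\rangle-\lim_n\langle h_nVh^*\rangle .$$

The middle term is odd in $\mathbf v$ and vanishes. The last is bounded by $\|Vh\|_-\|Vh^*\|_-$, which by (11) and (13) is at most $CE^4\int_K^1dk/k$.

Take $K$ of order $|E|^{56}$. The omitted modes change $\|\mathbf g_f\|^2$ by $O(K^{1/14})=O(E^4)$, and change $\langle fGf\rangle$ by $O(E^2K)$. Inserting (8) with $\omega=\mu s+k^2y$ gives

$$D^{\rm loc}_{\parallel,\perp}=D_0+\frac{\epsilon k_BTE^2}{2\pi^2\eta^2}\int_0^1dx\,P_{\parallel,\perp}\int_0^\Lambda dk\;j\Big(k,\frac{Ex}k\Big)+O\Big(E^4\ln\frac1{|E|}\Big),\tag{20}$$

$$j(k,\tau)=\int\frac{dy}\pi\,\frac{D_0}{D_0^2+y^2}\,\frac{\sum_a\gamma_a|\zeta_a|^{-2}}{|k^2+\sum_a\gamma_a/\zeta_a|^2},\qquad \zeta_a=D_a+i\tau(\mu_a-\mu)-iy .\tag{21}$$

The function $j$ is even in $\tau$. For $|\tau|\le1$, $|\zeta_a|$ is comparable to $1+|y|$, and $|k^2+\sum_a\gamma_a/\zeta_a|\ge C^{-1}(1+|y|)^{-1}$. In that range, $j$ and its first two $\tau$ derivatives are therefore bounded uniformly in $k$. For the larger $\tau$ occurring in (20), $j$ is bounded by (11b). Hence $|j(k,\tau)-j(k,0)|\le C\min(1,\tau^2)$.

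Subtract $j(k,0)$ in (20) and change variable from $k$ to $\tau=|E|x/k$. By dominated convergence, the subtracted $k$ integral equals $|E|x\beta+o(E)$, where

$$\beta=\int_0^\infty\frac{j(0,\tau)-j(0,0)}{\tau^2}\,d\tau .$$

The angular integrals are $\int_0^1P_{\parallel,\perp}\,dx=\frac8{15},\frac1{15}$ and $\int_0^1xP_{\parallel,\perp}\,dx=\frac16,\frac1{24}$. Adding (2) proves (3), with

$$A=\frac{\epsilon k_BT}{30\pi^2\eta^2}\int_0^\Lambda j(k,0)\,dk,\qquad B=\frac{\epsilon k_BT}{96\pi\eta^2}\left[\sum_\alpha\frac1{E_\alpha^2|\mu-c_\alpha|}+\frac{2\beta}\pi\right].\tag{22}$$

For two species put $\gamma=\gamma_1+\gamma_2$ and $\bar\zeta=(\gamma_1\zeta_2+\gamma_2\zeta_1)/\gamma=D_s-i(y+\mu\tau)$. At $k=0$ the last fraction in (21) equals $\gamma^{-1}+\gamma_1\gamma_2|\zeta_1-\zeta_2|^2/(\gamma^3|\bar\zeta|^2)$. Using $E_1^2=\gamma^3D_s/[\gamma_1\gamma_2(\mu_1-\mu_2)^2]$, the $y$ integral gives

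$$j(0,\tau)=\frac1\gamma+\frac{D_s+D_0}{E_1^2}\;\frac{\tau^2+(D_1-D_2)^2/(\mu_1-\mu_2)^2}{(D_s+D_0)^2+\mu^2\tau^2}.$$

Thus $2\beta/\pi=(1-\theta^2)/(E_1^2|\mu|)$, which proves (4). When $D_1=D_2$, exactly half of the cubic term is shared between colloids.

We turn to case II, where the variational method of Ref. [11] suffices. Define $\|f\|_\lambda^2=\langle f(\lambda-D_0\nabla^2)^{-1}f\rangle$ and $J(\lambda)=\langle v_i(\lambda-L)^{-1}v_i\rangle$. The standard resolvent bounds [8,11] state that, for every nonzero regular $h$,

$$\frac{\langle v_ih\rangle^2}{\|(\lambda-L^*)h\|_\lambda^2}\le J(\lambda)\le\|v_i\|_\lambda^2 .$$

By (11a), the right side is at most $C\lambda^{-1/2}$.

For the left side, let $h$ be the part of $v_i$ with $k\le K=\lambda^{3/4}$ and $|\omega|\le k^2$. At resonance one peak (10) lies at zero frequency in the moving frame. Hence $\langle v_ih\rangle=\|h\|^2\ge K/C$. Since $K^2\le\lambda$, we have $\|(\lambda-L_0^*)h\|_\lambda^2\le C\lambda\|h\|^2$. Wick's theorem and (11a) give

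$$\|Vh\|_\lambda^2\le CK^2\|h\|^2\int_0^\infty\frac{dq}{\lambda+q^2}\le C\lambda\|h\|^2 .$$

Therefore $J(\lambda)\ge\lambda^{-1/4}/C$. The Laplace transform of $\|I_t[v_i]\|^2$ is $2J/\lambda^2$, while that of the Brownian mean square displacement is only $2D_0/\lambda^2$. The triangle inequality now gives (5).

Some estimates indicate the size and scope of these effects. Take a symmetric salt with ionic diffusivity $D_1$ and Debye length $\kappa^{-1}$. For $D_0\ll D_1$ and $\Lambda\gg\kappa$, (22) gives $A=\epsilon k_BT/(120\pi\eta^2D_1\kappa)$, which has the scaling found in [1]. Along the field, the ratio of the cubic term to the quadratic term is then $\frac54|\mu_1/\mu|\,|E|/E_1$. The correction is thus most important for weakly charged colloids.

For monovalent salt in water with $\kappa^{-1}=100$ nm, $E=10^5$ V/m and $\mu=10^{-8}\ {\rm m^2/(V\,s)}$, (2) gives $D^{\rm w}_\parallel\approx6\times10^{-14}\ {\rm m^2/s}$. This is about a quarter of $D_0$ for a sphere of radius $1\ \mu$m. The shared displacement comes from wavelengths of order $|\delta_\alpha E|t$, so the sample must be larger than this in every direction.

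The effects omitted from the model can be assessed only by power counting here. Ion advection distorts a wave of number $k$ at a rate proportional to $k^{3/2}$, which is small compared with the crossing rate $|\delta_\alpha E|k$ as $k\to0$. Local field fluctuations and diffusiophoresis give velocity spectra less singular than $k^{-2}$. We therefore expect (2) to survive these effects, although they may alter $A$ and the local part of $B$.

To conclude, the linearized microion wind gives a drifting colloid a finite diffusivity exactly when the colloid does not travel with a composition wave of the electrolyte. The finite noise of Ref. [1] is the leading weak-field term off resonance, and the superdiffusion of Ref. [4] belongs to the resonance at zero mobility. Equation (2) describes the approach to every resonance at any field, using only solvent properties, ionic data and the colloid mobility. It can be tested by tracking pairs of colloids while a third ionic species tunes an eigenmobility through $\mu$.

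---

[1] S. Saha and S. Ramaswamy, arXiv:0907.0469; Phys. Rev. E **89**, 032307 (2014).

[2] V. Démery and D. S. Dean, J. Stat. Mech. (2016) 023106.

[3] S. Mahdisoltani and R. Golestanian, Phys. Rev. Lett. **126**, 158002 (2021); for several species, G. Du, D. S. Dean, B. Miao and R. Podgornik, Phys. Rev. E **111**, 044108 (2025).

[4] R. Golestanian, *Anomalous diffusion in driven electrolytes due to hydrodynamic fluctuations*, arXiv:2510.08478.

[5] A. Fannjiang and T. Komorowski, *Limit theorems for motions in a flow with a nonzero drift*, arXiv:math/9907159.

[6] F. Kohlrausch, Ann. Phys. Chem. **62**, 209 (1897); M. Štědrý, M. Jaroš and B. Gaš, J. Chromatogr. A **960**, 187 (2002).

[7] S. C. Port and C. J. Stone, J. Appl. Probab. **13**, 498 (1976).

[8] T. Komorowski, C. Landim and S. Olla, *Fluctuations in Markov Processes* (Springer, 2012).

[9] G. Kozma and B. Tóth, Ann. Probab. **45**, 4307 (2017).

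[10] J. Nash, Am. J. Math. **80**, 931 (1958); E. A. Carlen and M. Loss, Duke Math. J. **81**, 135 (1995). The constant is independent of the drift, so the bound extends to unbounded flows by exhausting space with balls.

[11] T. Komorowski and S. Olla, J. Stat. Phys. **108**, 647 (2002); B. Tóth and B. Valkó, J. Stat. Phys. **147**, 113 (2012).
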